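# Compact Hopf algebras of cohomological dimension one

Claude

*Autonomous unpublished manuscript*

**Abstract.** We classify the compact Hopf algebras of cohomological dimension at most one, with no finiteness or countability assumption. They are those whose category of comodules is a corner of an amalgamated free product of fusion categories. This extends the theorems of Stallings, Swan and Dunwoody from discrete groups to arbitrary discrete quantum groups. It follows that a torsion-free discrete quantum group of dimension one is a free group, and that dimension one passes from a compact Hopf algebra to every monoidally equivalent Hopf algebra.

## 1. Introduction

For a Hopf algebra $A$, the Hochschild cohomological dimension, the global dimension and the projective dimension of the trivial module are the same number $\operatorname{cd}(A)$. Bichon and Nguyen [BN] extended this equality to braided Hopf algebras over a cosemisimple coquasitriangular base. The next question is what this number says about $A$. Dimension zero means semisimplicity. In dimension one, the answer is known for two important classes.

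1. For a group $\Gamma$, one has $\operatorname{cd}(\mathbb C\Gamma)\le1$ if and only if $\Gamma$ is the fundamental group of a graph of finite groups. This is due to Dunwoody [Du], after Stallings [St] and Swan [Sw]. See [CMW] for a locally compact version.
2. The affine prime regular Hopf algebras of Gelfand–Kirillov dimension one are classified [BZ, WLD].

We give the answer for compact Hopf algebras, that is, for the group algebras of discrete quantum groups. Our main result (Theorem 6.1) is that such an algebra has dimension at most one if and only if its category of comodules is a corner of an amalgam $\mathcal G_0*_{\mathcal F}\mathcal G_1$ in which all corners of $\mathcal G_0$ and $\mathcal G_1$ are fusion categories. This is the categorical form of a graph of finite groups. The graphs of quantum groups of [Ve, FF] do not suffice (Example 7.3).

The theorem holds in every cardinality. It does not reduce to the finitely generated case by a limit: $\mathbb C\mathbb Q$ has dimension two, although its finitely generated Hopf subalgebras have dimension at most one.

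The outline of the proof is classical. Thin cuts, nested families and the transfinite scheme come from [Du, DD], the use of long edges from [Be], and the finiteness of tight cuts from [TW]. The quantum difficulty is that the intersection of two translated cuts is no longer a set, but a system of subspaces. We measure such systems by rank, in the spirit of the linear isoperimetric method [BSZ]. Using II$_1$ factors, we then show that they never do better than genuine cuts in some module category (Proposition 4.2).

Section 2 contains preliminaries. Section 3 relates nested cuts, amalgams and resolutions. Section 4 studies cuts of minimal energy, and Section 5 extends nested families from a subcategory. The main theorem is proved in Section 6. Section 7 gives consequences and an example.

## 2. Preliminaries

We work over $\mathbb C$. We write $XY$ for a tensor product, $\bar X$ for a conjugate, $d(X)$ for the intrinsic dimension, and $X\prec Y$ if $X$ is isomorphic to a summand of $Y$. A product of sets of simple objects is the set of simple summands of the products of their elements. Subcategories are full, contain the units, and are closed under sums, summands, products and conjugates.

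### 2.1. Compact Hopf algebras

Let $A$ be a compact Hopf algebra and $\mathcal C$ its unitary tensor category of finite-dimensional comodules. Write $A_Y$ for the space of coefficients of $Y$, and put $a^+=a-\varepsilon(a)$. Subcategories $\mathcal H\subset\mathcal C$ correspond to Hopf subalgebras $A_{\mathcal H}$. The algebra $A$ is projective over $A_{\mathcal H}$, so $\operatorname{cd}(A_{\mathcal H})\le\operatorname{cd}(A)$ [Ch, Bi1].

The right ideal $A_{\mathcal H}^+A$ is graded by the cosets $\mathcal HW$, and $\varepsilon$ vanishes on it. Hence, for simple $Y$,
$$a^+\in A_{\mathcal H}^+A\ \text{ for all }a\in A_Y\quad\Longrightarrow\quad Y\in\mathcal H.\tag{2.1}$$

A functional $x\in A^*$ is the same as a natural system of linear maps $x_W:W\to W$. It is *$Y$-invariant* if $x_{YW}=1\otimes x_W$ for all simple $W$. Such objects $Y$ form a subcategory. The functional is *almost invariant* if, for each $Y$, this equality holds for all but finitely many simple $W$.

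The space $A^*$ is an injective right module for $x\cdot a=x(a\,-)$. If $h$ is the Haar state, then $a\mapsto h\cdot a$ identifies $A_Y$ with the functionals supported on $\bar Y$. So every right $A$-linear map $\varphi:A^+\to A$ is given by an almost invariant functional $x$, through
$$x\cdot a=h\cdot\varphi(a)\qquad(a\in A^+).\tag{2.2}$$

### 2.2. Amalgams

Let $\mathcal D=(\mathcal D_{ij})_{i,j\in J}$ be a unitary 2-category with conjugates, simple units and all $\mathcal D_{ij}\neq0$. The set $J$ is arbitrary. The tensor categories $\mathcal D_{jj}$ are the *corners* of $\mathcal D$.

**Definition 2.1.** Let $\mathcal G_0,\mathcal G_1\supset\mathcal F$ be subcategories of $\mathcal D$. A *reduced word* is a product $X_1\cdots X_n$, $n\ge1$, of composable simple objects lying alternately in $\mathcal G_0\setminus\mathcal F$ and $\mathcal G_1\setminus\mathcal F$. We write $\mathcal D=\mathcal G_0*_{\mathcal F}\mathcal G_1$ if $\mathcal G_0$ and $\mathcal G_1$ generate $\mathcal D$ and no reduced word has a summand in $\mathcal F$.

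In that case every simple $X\notin\mathcal F$ is a summand of a reduced word, whose length and sequence of types depend only on $X$. Indeed, $1\prec\bar ww'$ forces the first letters of $w$ and $w'$ to have the same type and to cancel to an object of $\mathcal F$, and one concludes by induction. Objects of $\mathcal F$ have length $0$.

### 2.3. Bases and cuts

A finitely generated unitary tensor category is a full subcategory of the bifinite bimodules over a II$_1$ factor $N$, with left and right dimensions equal to $d$ [Po, BHP]. An ultraproduct over the finitely generated subcategories gives the same for any $\mathcal C$; see also [GY]. We fix such a realization. A *module* over a factor is a left Hilbert module of finite dimension. Submodules, sums and images are understood to be closed.

A *base* $i$ consists of a II$_1$ factor $N_i$ and a category $\mathcal M_i$ of $N$-$N_i$-bimodules. We require $\mathcal M_i$ to be generated, under left multiplication by $\mathcal C$, by a simple bifinite $m$ with $m\bar m\in\mathcal C$. We amplify $N_i$ so that $\dim_Ny=d(y)$ on $\mathcal M_i$. The base $0$ is $(N,\mathcal C)$.

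Let $\mathcal D_{ij}$ consist of the sums of summands of the bimodules $\bar yz$, for $y\in\mathcal M_i$ and $z\in\mathcal M_j$. Any set of bases thus gives a 2-category, with $\mathcal D_{0j}=\mathcal M_j$. If $\gamma\in\mathcal D_{ij}$ is simple, a von Neumann algebra between $N_j^{\rm op}$ and $\operatorname{End}_{N_i}(\gamma)$ is a factor. It defines a base $k$ and a factorization $\gamma=\gamma_1\gamma_2$ with $\gamma_1\in\mathcal D_{ik}$ and $\gamma_2\in\mathcal D_{kj}$.

For $\Omega\subset\operatorname{Irr}\mathcal M_i$ and $Z\in\mathcal C$, let $\partial_Z\Omega$ be the set of pairs $(y,y')$ with $y'\prec Zy$ and exactly one of $y,y'$ in $\Omega$.

**Definition 2.2.** A *cut* is a nonempty proper subset $\Omega\subset\operatorname{Irr}\mathcal M_i$ for which every $\partial_Z\Omega$ is finite. Its *sides* are $\Omega$ and $\Omega^c$. It is *$\mathcal H$-invariant* if $\partial_Z\Omega=\emptyset$ for all $Z\in\mathcal H$.

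Two cuts $a,b$, at bases $i,j$, *cross* at a simple $X\in\mathcal D_{ij}$ if, for every side $\alpha$ of $a$ and $\beta$ of $b$, there are $y\in\alpha$ and $z\in\beta$ with $z\prec yX$. A family of cuts $(\Omega_j)$ is:

- *nested* if no two members, equal or not, cross;
- *locally finite* if, for each $Z$, all but finitely many $\partial_Z\Omega_j$ are empty;
- *$\mathcal Y$-local*, for $\mathcal Y\subset\operatorname{Irr}\mathcal C$, if a single finite subset of $\bigsqcup_j\operatorname{Irr}\mathcal M_j$ meets every pair in every $\partial_Y\Omega_j$ with $Y\in\mathcal Y$;
- *proper* if it is $\mathcal Y$-local only for finite $\mathcal Y$.

A pair in $\partial_{ZZ'}\Omega$ factors through a pair in $\partial_Z\Omega$ or in $\partial_{Z'}\Omega$. So the finiteness conditions can be checked on generators. For the same reason, a locally finite $\mathcal Y$-local family is $Z\mathcal YZ'$-local for all $Z,Z'\in\mathcal C$. The singleton $\{1\}$ at base $0$ crosses no cut.

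## 3. Nested cuts, amalgams and resolutions

Let $(\Omega_j)_{j\in J}$ be a locally finite nested family. We adjoin the complement of each member, on a second copy of its base, and write $\sigma$ for the identity bimodule between the two copies. Let $\mathcal D$ be the resulting 2-category, and put
$$\mathcal P=\{X\in\operatorname{Irr}\mathcal D_{ij}\ :\ \Omega_iX\subset\Omega_j,\ i,j\in J\}.$$
The following properties are immediate.

- (P1) $\mathcal P\mathcal P\subset\mathcal P$, and $X\mapsto\sigma\bar X\sigma$ preserves $\mathcal P$.
- (P2) If $X\in\mathcal P$, then $\sigma X\notin\mathcal P$ and $X\sigma\notin\mathcal P$.
- (P3) For every simple $X$, one of $X,\sigma X,X\sigma,\sigma X\sigma$ lies in $\mathcal P$.

We also have a finiteness property.

- (P4) Given $y,y'\in\operatorname{Irr}\mathcal M_i$, only finitely many simple $X\in\bigsqcup_j\mathcal D_{ij}$ satisfy $yX\subset\Omega_j$ and $y'X\not\subset\Omega_j$.

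Indeed, if $y'\prec Zy$, then some $z\prec yX$ belongs to a pair of $\partial_Z\Omega_j$, and $X\prec\bar yz$.

Put $\mathcal F=\mathcal P\cap\bar{\mathcal P}$ and $\mathcal P_+=\mathcal P\setminus\mathcal F$. Then $\sigma\mathcal F\sigma=\mathcal F$, and (P4) shows that only finitely many elements of $\mathcal F$ have a given source. Frobenius reciprocity gives $\mathcal P\mathcal P_+\cup\mathcal P_+\mathcal P\subset\mathcal P_+$. Finally put
$$\mathcal P_1=\mathcal P_+\setminus\mathcal P_+\mathcal P_+,\qquad\mathcal E=\mathcal F\cup\sigma\mathcal F,\qquad\mathcal V=\mathcal F\cup\sigma\mathcal P_1.$$

**Proposition 3.1.** *The sets $\mathcal F,\mathcal E,\mathcal V$ define subcategories, and $\mathcal D=\mathcal E*_{\mathcal F}\mathcal V$. The corners of $\mathcal E$ are fusion categories. If the family is proper, so are those of $\mathcal V$.*

*Proof.* **Step 1: $\mathcal V$ is a subcategory.** It is stable under conjugation and under multiplication by $\mathcal F$. Let $v=\sigma p$ and $v'=\sigma p'$ with $p,p'\in\mathcal P_1$, and let $X\prec vv'$ be simple. Then $p'\prec(\sigma\bar v)X$, with $\sigma\bar v\in\mathcal P_1$. This excludes $X\in\mathcal P_+$ and, by (P2), $X\sigma\in\mathcal P$. By symmetry $\bar X\notin\mathcal P_+$. So $X\in\mathcal F$ or $\sigma X\in\mathcal P_+$.

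Suppose that $\sigma X\prec X_1X_2$ with $X_1,X_2\in\mathcal P_+$. Since $\sigma X\prec pv'$, there is a simple $U$ with $p\prec X_1U$ and $X_2\prec Uv'$. Apply (P3) to $U$.

- If $U\sigma\in\mathcal P$, then $p\sigma\in\mathcal P$, against (P2).
- If $\bar U\in\mathcal P$, then $v'\prec\bar UX_2$ lies in $\mathcal P$, against (P2).
- If $U\in\mathcal P$, then $U\in\mathcal F$ because $p\in\mathcal P_1$. This is the second case.
- If $\sigma U\in\mathcal P$, then $\sigma\bar U\in\mathcal P$, and $p'\prec(\sigma\bar U)X_2$ gives $\sigma\bar U\in\mathcal F$. This is the first case.

Hence $X\in\mathcal V$.

**Step 2: $Y\not\prec YU$ for simple $Y$ and $U\in\mathcal P_+$.** Suppose that $\iota:Y\to YU$ is an isometry, with $U\in\mathcal D_{jj}$. Choose $u\notin\Omega_j$ such that $uU$ has a summand in $\Omega_j$, and put $w=u\bar Y$. Let $e$ and $e_1$ be the projections onto the $\Omega_j$-parts of $wYU$ and of $wY$. Then $e\ge e_1\otimes1$.

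The partial trace of $\iota\iota^*$ over $U$ is the identity. So both $e$ and $e_1\otimes1$ pair with $1\otimes\iota\iota^*$ to give $\operatorname{Tr}e_1$, and therefore $(e-e_1\otimes1)(1\otimes\iota)=0$. Now compose with the evaluation $wYU\to uU$, which kills $e_1\otimes1$. We find that the resulting map $wY\to uU$ has zero component in $\Omega_j$. But this map is $1_u$ tensored with the mate $\bar YY\to U$ of $\iota$, so it is onto, a contradiction.

**Step 3: generation and freeness.** Let $X\in\mathcal D_{ij}$ be a simple summand of $X_1\cdots X_n$, with all $X_k\in\mathcal P_+$. Choose simple $Y_k\prec Y_{k-1}X_k$ with $Y_1=X_1$ and $Y_n=X$. They are distinct by Step 2. Fix $y\in\Omega_i$, and $y'$ with $y'X\not\subset\Omega_j$. Every $Y_k$ satisfies the conditions in (P4), so $n$ is bounded in terms of $X$. For maximal $n$, all $X_k$ lie in $\mathcal P_1$. With (P3), this shows that $\mathcal E$ and $\mathcal V$ generate $\mathcal D$.

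The summands of a reduced word lie in $\sigma\mathcal F$ or in some $\sigma^r\mathcal P_+\sigma^s$. These sets do not meet $\mathcal F$, by (P2).

**Step 4: the corners of $\mathcal V$.** Fix $j$ and a simple $m\in\mathcal M_j$, and let $\mathcal Y=m\mathcal V_{jj}\bar m$. It suffices to show that the family is $\mathcal Y$-local.

Call a simple $X\in\mathcal D_{jk}$ *inner* if $X$ or $\sigma X$ lies in $\mathcal P_+$, and *outer* if $X\sigma$ is inner. By (P3) and (P4), apart from finitely many exceptions, either $X$ is inner and $mX\subset\Omega_k$, or $X$ is outer and $mX\subset\Omega_k^c$. Let $D$ be the set of summands of $mX$ for the exceptional $X$.

Suppose that $y'\prec mv\bar my$, with $v\in\mathcal V_{jj}$ simple, $y\in\Omega_k\setminus D$ and $y'\in\Omega_k^c\setminus D$. There are simple $X,X'$ with $y\prec mX$, $y'\prec mX'$ and $v\prec X'\bar X$. Then $X$ is inner and $X'$ is outer, so some $\sigma^rv\sigma^s$ lies in $\mathcal P_+\mathcal P_+$. By (P2), the only one of these four objects that can lie in $\mathcal P_+$ is $\sigma v$, and it then lies in $\mathcal P_1$. This is a contradiction. ∎

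**Proposition 3.2.** *Let $A$ be any Hopf algebra whose category of finite-dimensional comodules is the corner $\mathcal D_{00}$ of an amalgam $\mathcal D=\mathcal G_0*_{\mathcal F}\mathcal G_1$. There is an exact sequence of left $A$-modules*
$$0\to P(\mathcal F)\to P(\mathcal G_0)\oplus P(\mathcal G_1)\to\mathbb C\to0.$$
*The module $P(\mathcal G)$ is projective if all corners of $\mathcal G$ are fusion categories. It has $A/AA^+_{\mathcal G_{00}}$ as a direct summand, on which the last map is induced by $\varepsilon$.*

*Proof.* Choose simple objects $m_j\in\mathcal D_{0j}$, with $m_0=1$. The $Q_j=m_j\bar m_j$ are separable algebras in $\mathcal D_{00}$, and $\mathcal D_{ij}$ is the category of $Q_i$-$Q_j$-bimodules in $\mathcal D_{00}$.

Let $F_j$ be the space of natural systems of $Q_j$-linear, not necessarily colinear, maps $\eta_y:y\to y$ for $y\in\mathcal D_{0j}$. It is a product of finite-dimensional spaces. It is also a right $A$-module: for $a\in A_Y$, one obtains $(\eta\cdot a)_y$ from $\eta_{Yy}$ by taking the coefficient $a$ on the leg $Y$. Define
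$$F^{\mathcal G}=\Big\{\eta\in\prod_jF_j\ :\ \eta_{yX}=\eta_y\otimes1\ \text{ for all }X\in\mathcal G\Big\},$$
and let $P(\mathcal G)$ be its continuous dual.

Let $y\in\mathcal D_{0j}$ be simple. By Frobenius reciprocity, $\eta_y$ extends to a $\mathcal G$-invariant system on the coset $y\mathcal G$ if and only if it commutes with all morphisms $yX\to y$, $X\in\mathcal G_{jj}$. The extension is unique. Hence $F^{\mathcal G}$ is the product of the spaces $F_j^{\mathcal G_{jj}}$, with one $j$ in each connected component of $\mathcal G$. The factor $F_0^{\mathcal G_{00}}$ is the dual of $A/AA^+_{\mathcal G_{00}}$.

Since $Q_j$ is separable, restriction to the free modules $YQ_j$ makes $F_j$ a continuous $A$-linear retract of $A^*\otimes\operatorname{End}(Q_j)$. If $\mathcal G_{jj}$ is a fusion category, the usual averaging operator
$$\eta_y\longmapsto\Big(\sum_Xd(X)^2\Big)^{-1}\sum_Xd(X)(\mathrm{id}\otimes\operatorname{Tr}_X)(\eta_{yX}),\qquad X\in\operatorname{Irr}\mathcal G_{jj},$$
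is a continuous $A$-linear projection onto $F_j^{\mathcal G_{jj}}$. This proves projectivity.

We have $F^{\mathcal G_0}\cap F^{\mathcal G_1}=F^{\mathcal D}=\mathbb C$. It remains to write any $\zeta\in F^{\mathcal F}$ as $\eta^0+\eta^1$ with $\eta^r\in F^{\mathcal G_r}$. Every coset $y\mathcal G_r$ contains a unique shortest $\mathcal F$-coset. Its other elements are one letter longer and end with a letter of type $r$. For $y$ in the shortest coset and simple $X\in\mathcal G_r\setminus\mathcal F$, we have $\operatorname{Hom}(yX,y)=0$. So an $\mathcal F$-invariant system on the shortest coset extends uniquely to a $\mathcal G_r$-invariant one.

Put $\eta^0=\zeta$ and $\eta^1=0$ in length $0$, and extend. If $y$ has length $n$ and ends with type $r$, then $\eta^r$ is already defined on $y\mathcal F$. Put $\eta^{1-r}=\zeta-\eta^r$ there, and extend to $y\mathcal G_{1-r}$. Induction on $n$ gives the decomposition, and we take continuous duals. ∎

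## 4. Cuts of minimal energy

In this section and the next, $\mathcal C$ is generated by a subcategory $\mathcal H$ and a self-conjugate object $S$.

### 4.1. Fields and their energy

A *field* over an $N_i$-module $X$ is a system of $N$-submodules $V_y\subset yX$ for $y\in\operatorname{Irr}\mathcal M_i$, extended additively to $\mathcal M_i$. It is *bilinear* if $X\in\mathcal D_{ij}$ for some $j$ and the $V_y$ are sub-bimodules. A set $\Omega$ is regarded as a field over the unit object. Put
$$\delta(P,Q)=\dim(P+Q)-\dim(P\cap Q),\qquad E_Z(V)=\sum_yd(y)\,\delta(ZV_y,V_{Zy}).$$
For a set $\Omega$, a pair $(y,y')\in\partial_Z\Omega$ contributes $d(y)d(y')\dim\operatorname{Hom}(y',Zy)\ge1$. A field is *$\mathcal H$-invariant* if $E_Z(V)=0$ for all $Z\in\mathcal H$.

The function $\delta$ is a metric, invariant under orthogonal complements. It satisfies
$$\delta(P\cap P',Q\cap Q')+\delta(P+P',Q+Q')\le\delta(P,Q)+\delta(P',Q'),\tag{4.1}$$
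with equality if and only if $(P+P')\cap(Q+Q')=(P\cap Q)+(P'\cap Q')$. Hence $E_Z$ is submodular and $E_Z(V^\perp)=E_Z(V)$.

Applying submodularity to $V$ and a constant field $X'\subset X$ gives the *splitting inequality*
$$E_Z(V\cap X')+E_Z(\text{image of }V\text{ over }X/X')\le E_Z(V).\tag{4.2}$$

For $\gamma\in\mathcal D_{ij}$ and a field $V$ at base $j$, the *translate* $(\gamma V)_y=V_{y\gamma}$ has energy $d(\gamma)E_Z(V)$, by Frobenius reciprocity. The same computation gives $E_{ZZ'}\le d(Z)E_{Z'}+d(Z')E_Z$. So on $\mathcal H$-invariant fields each $E_Z$ is bounded by a multiple of $E_S$.

Fix $t\ge1$ and a self-conjugate $Z\in\mathcal C$. We work with
$$E=E_S+\epsilon E_Z,$$
where $\epsilon>0$ is so small that $E\le(1+1/t)E_S$ on $\mathcal H$-invariant fields.

### 4.2. Components

Make $\operatorname{Irr}\mathcal M_i$ into a connected graph, with an edge labelled $Y\in\operatorname{Irr}\mathcal H\cup\{S\}$ whenever $y'\prec Yy$. A subgraph is *large* if it is obtained by deleting finitely many $S$-edges. It then has finitely many components.

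A system of bounded $N$-linear maps $\phi_y:yX\to yX'$ is *flat* on a subgraph if $(1\otimes\phi_y)\iota=\iota\phi_{y'}$ for every morphism $\iota:y'\to Yy$ along its edges, in both directions. A field is flat if its projections are. A field is flat on some large subgraph if and only if it is $\mathcal H$-invariant and $SV_y=V_{Sy}$ for all but finitely many $y$.

**Lemma 4.1.** *Let $\xi$ be a component of a large subgraph. There are a base $j$, a simple $\gamma\in\mathcal D_{ij}$ and factorizations $y=\hat y\bar\gamma$ for $y\in\xi$, with the following properties.*

1. *Morphisms along the edges of $\xi$ have the form $g\otimes1_{\bar\gamma}$.*
2. *The flat systems on $\xi$ are the $1_{\hat y}\otimes\phi$ with $\phi:\bar\gamma X\to\bar\gamma X'$ $N_j$-linear.*
3. *The set $T_\xi=\{\hat y:y\in\xi\}$ is $\mathcal H$-invariant, with $\partial_ST_\xi$ finite.*

*Proof.* The flat systems of maps $y\to y$ form a von Neumann algebra containing $N_i^{\rm op}$. By connectedness it embeds in $\operatorname{End}_N(y)$ for every $y\in\xi$. It is therefore an intermediate factor, and it defines $j$ and the factorizations. Property (1) holds by definition, and (2) follows by writing $X$ and $X'$ as summands of free modules. Property (3) follows from (1). ∎

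The next result is the heart of the paper.

**Proposition 4.2.** *Let the cut $\Omega$ be a union of components of a large subgraph $G$, and let $\xi$ be one of them. There are an $\mathcal H$-invariant cut $\Theta$, at some base, and a simple $\gamma_1$ such that $\xi\subset\Theta\bar\gamma_1\subset\Omega$ and*
$$E(V)\ge E(\Theta)\,d(X)$$
*for every bilinear field $V$ over a simple $X$ that is flat on $G$, zero outside $\Omega$ and nonzero on $\xi$.*

*Proof.* All fields in this proof are flat on $G$, so their energies are finite sums. With $j$ and $\gamma$ as in Lemma 4.1, a field over $X$ is given on $\xi$ by $V_y=\hat yV_\xi$, for a submodule $V_\xi\subset\bar\gamma X$. Call $V$ *admissible* if it vanishes outside $\Omega$ and the evaluation $\pi:\gamma V_\xi\to X$ has dense range. The fields in the statement are admissible.

**Step 1: a lattice problem.** Let $L$ be an $N_j$-module. A *pair for $L$* consists of a submodule $U\subset\gamma L$ and a field $V$ over $\gamma L$ such that
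$$V_\xi\supset L,\qquad V_y\subset yU\ \text{ for }y\notin\Omega.$$
Here $L\subset\bar\gamma\gamma L$ by coevaluation. Define $\lambda$ so that $\lambda d(\gamma)$ is the infimum of $E(V)$ over the pairs with $L=1$ and $U=0$. The *cost* of a pair is $E(V)+\lambda\dim U$. Let $\Phi(L)$ be the infimum of the costs.

The pairs for $L$ form a complete lattice, on which the cost is submodular and continuous along monotone sequences. If the $n$-th of a sequence of pairs has cost within $2^{-n}$ of $\Phi(L)$, the upper limit of the sequence is optimal. Optimal pairs are closed under intersection, so there is a smallest one. The same argument shows that the infimum defining $\lambda$ is attained.

For $L=1$, the smallest optimal pair is stable under right multiplication by the unitaries of $N_j$. It is thus bilinear, so $U=0$ or $U=\gamma$. In both cases its cost is at least $\lambda d(\gamma)$. Hence $\Phi(1)=\lambda d(\gamma)$, and the smallest optimal pair is $(0,V^0)$ with $V^0$ bilinear.

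Direct sums and (4.2) show that $\Phi(L\oplus L')=\Phi(L)+\Phi(L')$. Since $N_j$ is a II$_1$ factor, $\Phi(L)=\lambda\dim(\gamma L)$ for all $L$, and $(0,V^0L)$ is optimal.

This pair is the smallest optimal one. Indeed, suppose that $L\oplus L'$ is free of rank $n$. The sum of an optimal pair for $L$ and $(0,V^0L')$ splits by (4.2) into $n$ optimal pairs for $1$. Each contains $(0,V^0)$, and it suffices to compare dimensions.

**Step 2: the inequality.** If $V$ is admissible, then $(\ker\pi,\pi^{-1}V)$ is a pair for $L=V_\xi$, and $E(\pi^{-1}V)=E(V)$. Therefore
$$E(V)\ge\lambda\dim X,\qquad\text{and equality implies }\ \pi(V^0V_\xi)\subset V.\tag{4.3}$$

**Step 3: an intermediate factor.** Apply (4.3) to $V^0$, and let $p$ be the projection onto $V^0_y$. Then $\pi(p\otimes1)=p\pi(p\otimes1)$. Since $\gamma$ is simple, $\pi\pi^*$ and the partial trace of $\pi^*\pi$ over $V^0_\xi$ are the same scalar. So $\|p\pi\|_2=\|\pi(p\otimes1)\|_2$, and it follows that $p\pi=\pi(p\otimes1)$.

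Let $R\subset\operatorname{End}_{N_i}(\gamma)$ be the algebra of operators commuting with all these projections. It gives a factorization $\gamma=\gamma_1\gamma_2$ with $V^0=W\gamma_2$, where $W$ is a bilinear field over $\gamma_1$ and $E(W)=\lambda d(\gamma_1)$.

Identify $\bar\gamma\gamma$ with $L^2(\operatorname{End}_{N_i}(\gamma))$. We have just shown that $V^0_\xi\subset L^2(R)=\bar\gamma_2\gamma_2$. Equality holds, because $V^0_\xi$ is $R$-stable and contains $1$. Thus $W_\xi=\bar\gamma_2$, and $W_y\bar\gamma_1=y$ for $y\in\xi$.

**Step 4: $W$ is the translate of a cut.** Write $\bar\gamma_1\gamma_1=1\oplus L'$. Let $a:\gamma_1\to\gamma_1L'$ be the coevaluation $\gamma_1\to(\gamma_1\bar\gamma_1)\gamma_1$ followed by the projection. Let $w_y:W_y\bar\gamma_1\to y$ be the mate of the inclusion $W_y\subset y\gamma_1$. The compression of $a$ to a map $W_y\to W_yL'$ is the $L'$-component of the mate of $w_y^*w_y$. So it vanishes if and only if
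$$w_y^*w_y\in\operatorname{End}(W_y)\otimes1.\tag{4.4}$$
This holds for $y\in\xi$, where $W_y\bar\gamma_1$ is simple.

Put $W'=WL'$, $V^1=W\cap a^{-1}(W'^\perp)$ and $V^2=W'\cap(aW)^\perp$. On $\xi$ we have $V^1=W$ and $V^2=W'$, so $V^1$ and $V^2$ are admissible. Splitting $W\oplus W'^\perp$ along the graph of $a$ gives $V^1$ and $(V^2)^\perp$. Hence
$$E(V^1)+E(V^2)\le E(W)+E(W')=\lambda d(\gamma_1)+\lambda d(\gamma_1L').$$
So $V^1$ gives equality in (4.3). It therefore contains the image of $V^0W_\xi=W\gamma_2\bar\gamma_2$, which is $W$. Thus (4.4) holds for every $y$.

The kernel of $w_y$ is then $W''\bar\gamma_1$ for some $W''\subset W_y$, and taking mates gives $W''=0$. So either $W_y=0$, or $W_y$ is simple and $W_y\bar\gamma_1=y$. Let $\Theta$ be the set of nonzero $W_y$. Each $W_y\in\Theta$ occurs in $y'\gamma_1$ only for $y'=y$, and there with multiplicity one. Hence $W=\gamma_1\Theta$. It follows that $\Theta$ is $\mathcal H$-invariant and $E(\Theta)=\lambda$. The result follows from (4.3). ∎

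### 4.3. Tight and thin cuts

An $\mathcal H$-invariant cut $\Omega$ is *tight* if, after deleting the edges in $\partial_S\Omega$, its sides are the components and both associated objects $\gamma$ are invertible. Cuts related by an invertible bimodule are *equivalent*.

**Lemma 4.3.** *Up to equivalence, there are finitely many tight cuts with $E_S\le t$.*

*Proof.* Let $\Omega$ be such a cut, and choose $(m,m')\in\partial_S\Omega$ with $m\in\Omega$. For $Y\in\mathcal C$, let $p_Y$ be the projection onto the $\Omega$-part of $Ym$. Put
$$\nabla p_Y=1_S\otimes p_Y-p_{SY},\qquad K=\{Y\in\operatorname{Irr}\mathcal C:\nabla p_Y\ne0\}.$$
At most $t$ objects $y$ occur in $\partial_S\Omega$, and each has $d(y)\le t$. The set $K$ consists of the summands of the corresponding $y\bar m$, so $|K|\le t^3$.

Let $K_0\subset\operatorname{Irr}\mathcal C$ be finite and contain $1$, and put $K_0^+=K_0\cup SK_0$. Let $G$ be obtained by deleting the $S$-edges with both ends in $K_0$. The restrictions to $K_0^+$ of flat systems on the finite subgraphs of $G$ define a decreasing net of sub-bimodules of $\bigoplus_{Y\in K_0^+}\bar YY$. This net stabilizes. So there is a finite subgraph $G_0\supset K_0^+$, independent of $\Omega$, such that every flat system on $G_0$ agrees on $K_0^+$ with a unique flat system on $G$.

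We claim that if $K\setminus K_0$ does not meet $G_0$, then $K\subset K_0$. In that case $p$ is flat on $G_0$. Let $p'$ be the corresponding flat system on $G$; by uniqueness it consists of bimodule maps. We have $\nabla p'=\nabla p$ on $K_0$, and $\nabla p'=0$ elsewhere.

For $y\in\Omega$, consider
$$\phi_y=(1-p'_{y\bar m})(1_y\otimes\mathrm{coev}):y\to y\bar mm.$$
The same expression with $p$ in place of $p'$ vanishes. The formula for $\nabla p'$ therefore shows that $\phi$ is flat on $\Omega$. By tightness, $\phi_y=c\,(1_y\otimes\mathrm{coev})$ for a scalar $c$. The component of $\phi_m$ along $1\prec m\bar m$ is zero, so $c=0$.

In the same way, $p'_{y\bar m}(1_y\otimes\mathrm{coev})=0$ for $y\notin\Omega$; here we use that $m'\bar m$ has a summand in $K_0^+$. Every morphism $y\to Ym$ factors through $1_y\otimes\mathrm{coev}$, so $p'=p$. This proves the claim.

Start with $K_0=\{1\}$ and repeatedly replace $K_0$ by the vertex set of $G_0$. Each step captures a new element of $K$, until all of $K$ is captured. So $K$ lies in a finite set independent of $\Omega$.

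The Q-system $m\bar m$ has its summands in $K$ and has dimension at most $t^2$. A given object carries only finitely many irreducible Q-systems up to equivalence [IK]. So there are finitely many possibilities for the base and $m$. For each of them, $\partial_S\Omega$ lies in a fixed finite set, and it determines $\Omega$ up to complement. ∎

A finite set of cuts *dominates* a cut $\Omega$ if two conditions hold. First, $\Omega$ is $\mathcal Y$-local whenever the set is. Second, $\partial_Y\Omega=\emptyset$ whenever $\partial_Y$ is empty on all members of the set.

If $\Omega$ is a finite union $\bigcup_k\Theta_k\bar\gamma_k$, then the $\Theta_k$ dominate $\Omega$. Indeed, a pair in $\partial_Y\Omega$ lifts to a pair in some $\partial_Y\Theta_k$.

An $\mathcal H$-invariant cut with $E\le t$ is *thin* if neither of its sides is such a union with the $\Theta_k$ $\mathcal H$-invariant and of smaller energy.

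**Lemma 4.4.** *Thin cuts are tight, and they dominate every $\mathcal H$-invariant cut with $E\le t$.*

*Proof.* Let $\Omega$ have $E\le t$, and delete $\partial_S\Omega$. For the components $\xi\subset\Omega$, Lemma 4.1 gives
$$\Omega=\bigcup_\xi T_\xi\bar\gamma_\xi,\qquad E_S(\Omega)=\sum_\xi d(\gamma_\xi)^2E_S(T_\xi).$$
We have $E_S(T_\xi)\ge2$, and $d(\gamma)^2\ge2$ for non-invertible $\gamma$ by Jones' theorem. So if $\Omega$ is not tight, then on one of its sides every component satisfies $E_S(T_\xi)\le E_S(\Omega)-2$. This gives $E(T_\xi)\le E(\Omega)-1$, and $\Omega$ is not thin.

A cut not dominated by the thin cuts would thus lead to an infinite sequence of such cuts with decreasing energy. The energy can be made to drop by at least $1$ after each non-tight term. So almost all terms would be tight, against Lemma 4.3. ∎

## 5. Extending nested families

### 5.1. Corners of two cuts

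Let $a,b$ be cuts at bases $i,j$, and let $X\in\mathcal D_{ij}$ be simple. For sides $\alpha,\beta$, the *corner* $(\alpha,\beta)$ is the field over $X$ equal to the $\beta$-part of $yX$ for $y\in\alpha$, and to $0$ elsewhere. Let $e(\alpha,\beta)$ be its energy divided by $d(X)$.

The same number is obtained at base $j$ from $\bar X$. Indeed, both energies are sums, with weights $d(y)d(z)$, of distances between two subspaces of $\operatorname{Hom}(z,ZyX)\simeq\operatorname{Hom}(y,Zz\bar X)$, and these subspaces correspond.

Applying submodularity to the fields $\alpha\otimes X$ and $X\beta$ gives
$$e(\alpha,\beta)+e(\alpha^c,\beta^c)\le E(a)+E(b).\tag{5.1}$$

We say that $a$ and $b$ *cross visibly* at $X$ if there are four pairs $z_k\prec y_kX$, one in each corner, such that $Z$ contains all the objects $y_k\bar y_k$, $z_k\bar z_k$ and $y_kX\bar z_l$.

Let $f_\beta(y)$ be the proportion of the dimension of $yX$ lying in $\beta$. Let $g_\alpha(z)$ be the proportion of the dimension of $z\bar X$ lying in $\alpha$. The *level sets* of the corner $(\alpha,\beta)$ are the sets $\{y\in\alpha:f_\beta(y)>r\}$ for $0\le r<1$.

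**Lemma 5.1.**

1. *If all level sets of $(\alpha,\beta)$ have energy at least $E(a)$, then $e(\alpha,\beta)\ge E(a)$.*
2. *If in addition $a$ and $b$ cross visibly, then $e(\alpha^c,\beta^c)<E(b)$.*
3. *If $a$ and $b$ cross visibly, then (5.1) is strict for at least one choice of sides.*

*Proof.* Suppose that equality holds in (5.1). Let $y\in\alpha$ and $z\in\beta$ be such that $z\bar X\bar y\prec Z$. For each simple $Y\prec Z$, the equality case of (4.1) says that $\operatorname{Hom}(z,YyX)$ is the sum of two subspaces. One consists of the maps passing through the $\beta$-part of $yX$, the other of those passing through the $\alpha$-part of $Yy$.

Sum the dimensions of these three spaces with weights $d(Y)$. We obtain $d(y)d(z)d(X)$ times $1$, $f_\beta(y)$ and $g_\alpha(z)$ respectively. Hence
$$f_\beta(y)+g_\alpha(z)\ge1.\tag{5.2}$$
The inequality is strict if $z\prec yX$, since for $Y=1$ both subspaces are then the whole nonzero space.

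For (3), take visible $y_1\in a$, $y_2\in a^c$, $z_1\in b$ and $z_2\in b^c$, with $z_1\prec y_1X$. If (5.1) were always an equality, the four inequalities (5.2) would add up to $4>4$.

For (1), let $p_y$ be the projections of the corner, and put $f=1_\alpha f_\beta$. The distance $\delta$ dominates the trace norm of the difference of the projections. Decompose $Zy$ by isometries $\iota:y'\to Zy$. Then
$$\delta(ZV_y,V_{Zy})\ge\sum_\iota\|\iota^*(1\otimes p_y)\iota-p_{y'}\|_1\ge d(X)\sum_\iota d(y')\,|f(y)-f(y')|,$$
and likewise for $S$. Summing over $y$ shows that $e(\alpha,\beta)$ is at least the integral over $r$ of the energies of the level sets.

For (2), suppose that $e(\alpha^c,\beta^c)\ge E(b)$. Then equality holds in (5.1) and in all the estimates just made. Take the visible $y$ in the corner $(\alpha,\beta^c)$, and let $\iota:y\to y\bar yy\subset Zy$ be the normalized coevaluation. Equality gives $p_y=\iota^*(1\otimes p_y)\iota$. This is a scalar, because $X$ is simple. So $f_\beta(y)=0$. The visible $z$ in the corner $(\alpha^c,\beta)$ has $g_\alpha(z)<1$, which contradicts (5.2). ∎

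### 5.2. The extension theorem

A base for $\mathcal H$, with category $\mathcal M_i^{\mathcal H}$, generates a base $\mathcal M_i$ for $\mathcal C$. The simple objects of $\mathcal M_i^{\mathcal H}$ form one $\mathcal H$-coset in $\operatorname{Irr}\mathcal M_i$. An *extension* of a cut $\Omega$ for $\mathcal H$ is a cut for $\mathcal C$ that is the union of $\Omega$ and of some other $\mathcal H$-cosets. It has the same $\partial_Y$ as $\Omega$ for $Y\in\mathcal H$.

**Theorem 5.2.** *Let $\mathcal N$ be a locally finite nested family for $\mathcal H$, whose members admit extensions forming a locally finite family. Let $\mathcal T$ be a finite set of $\mathcal H$-invariant cuts for $\mathcal C$. Then there is a locally finite nested family for $\mathcal C$ consisting of one extension of each member of $\mathcal N$ and of finitely many $\mathcal H$-invariant cuts that dominate all members of $\mathcal T$.*

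*Proof.* Choose $t$ with $t\ge1+E_S(T)$ for all $T\in\mathcal T$. Given $Z$, choose $\epsilon$ as in §4.1, and so small that $\epsilon E_Z$ has sum at most $1$ over the given extensions.

By compactness and Fatou's lemma, each member of $\mathcal N$ has an extension of minimal energy $E$. Call these cuts *old*. The sum of their energies $E_S$ is bounded independently of $Z$. Call *new* a set of representatives of the thin cuts. By Lemma 4.4, the new cuts dominate the members of $\mathcal T$. We show that no two cuts $a,b$, old or new, cross visibly. Suppose that they do, at $X$.

**Both cuts are new.** Choose a large subgraph at base $i$ on which $a$ and the four corners are flat. Since $a$ is thin, each side $\alpha$ contains a component $\xi_\alpha$ for which Proposition 4.2 gives $E(\Theta)\ge E(a)$. Call the corner $(\alpha,\beta)$ *$a$-heavy* if it is nonzero on $\xi_\alpha$; then $e(\alpha,\beta)\ge E(a)$. Each side of $a$ contains an $a$-heavy corner. Define $b$-heavy corners symmetrically.

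Assume that $E(a)\ge E(b)$ and that some corner $(\alpha,\beta^c)$ is not $a$-heavy. The level sets of $(\alpha,\beta)$ are then unions of components containing $\xi_\alpha$, so they have energy at least $E(a)$. Lemma 5.1(2) gives $e(\alpha^c,\beta^c)<E(b)$. Thus $(\alpha^c,\beta^c)$ is heavy for neither cut. The same argument at base $j$ now gives $e(\alpha^c,\beta)<E(a)$. So $\alpha^c$ contains no $a$-heavy corner, which is absurd.

Hence all four corners have $e\ge E(a)\ge E(b)$. This contradicts Lemma 5.1(3).

**The cut $a$ is old and $b$ is new.** The summands of $yX$, for $y\in\mathcal M_i^{\mathcal H}$, form a single $\mathcal H$-coset. Indeed, $z\prec yX$ and $z'\prec y'X$ imply $z'\prec y'\bar yz$. This coset lies in a side $\beta$ of $b$.

For both sides $\alpha$, the level sets of $(\alpha,\beta)$ are then extensions of $\alpha\cap\mathcal M_i^{\mathcal H}$, and so have energy at least $E(a)$. By Lemma 5.1(2), both corners in $\beta^c$ have $e<E(b)$. But these two corners are $\mathcal H$-invariant, and one of them is $b$-heavy, a contradiction.

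**Both cuts are old.** We choose sides $\alpha,\beta$ as follows. If $X$ belongs to the 2-category of $\mathcal H$, we use the nestedness of $\mathcal N$ to make $(\alpha,\beta^c)$ vanish on $\mathcal M_i^{\mathcal H}$. Otherwise the cosets $\mathcal M_i^{\mathcal H}X$ and $\mathcal M_j^{\mathcal H}\bar X$ differ from $\mathcal M_j^{\mathcal H}$ and $\mathcal M_i^{\mathcal H}$, and we choose $\beta$ and $\alpha^c$ to contain them.

In both cases the corner $(\alpha,\beta)$ equals $\alpha\otimes X$ on $\mathcal M_i^{\mathcal H}$ and is $\mathcal H$-invariant on the other cosets. Its level sets are therefore extensions of $\alpha\cap\mathcal M_i^{\mathcal H}$, and Lemma 5.1(2) gives $e(\alpha^c,\beta^c)<E(b)$. The symmetric statement holds for $(\alpha^c,\beta^c)$ at base $j$, where Lemma 5.1(1) gives the opposite inequality.

Finally, let $Z$ increase. By Lemma 4.3 and compactness, there is a subnet along which the set of new cuts is constant and the old cuts converge pointwise. The limits are extensions with summable $E_S$, so they form a locally finite family. A crossing in the limit involves finitely many objects, and would be a visible crossing for large $Z$. Hence the limit family is nested. ∎

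## 6. Cohomological dimension one

**Theorem 6.1.** *Let $A$ be a compact Hopf algebra. The following are equivalent.*

1. $\operatorname{cd}(A)\le1$.
2. *The category of finite-dimensional $A$-comodules is a corner of an amalgam $\mathcal G_0*_{\mathcal F}\mathcal G_1$ in which all corners of $\mathcal G_0$ and $\mathcal G_1$ are fusion categories.*

Proposition 3.2 gives $(2)\Rightarrow(1)$. The rest of the section proves the converse.

### 6.1. Functionals and cuts

In the three lemmas below, $\mathcal C$ is generated by $\mathcal H$ and $S$.

**Lemma 6.2.** *Let $x\in A^*$ be almost invariant and $\mathcal H$-invariant. There is a finite set $\mathcal T$ of $\mathcal H$-invariant cuts with the following properties.*

1. *If $\partial_YT=\emptyset$ for all $T\in\mathcal T$, then $x$ is $Y$-invariant.*
2. *If $\mathcal T$ is $\mathcal Y$-local, there is a finite set $D$ such that $x_{YW}=1\otimes x_W$ for all $Y\in\mathcal Y$ and all simple $W\notin D\cup\bar YD$.*

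*Proof.* The linear maps $x_W$ satisfy the flatness equations on a large subgraph at base $0$. Let $\mathcal T$ consist of those sets $T_\xi$ of its components that are cuts; the others have no boundary.

The solutions of these equations on $\xi$ embed in $\bar WW$ for each $W\in\xi$. The equations are colinear, so the solutions form a finite-dimensional comodule $B$. The evaluations $WB\to W$ are a flat system of morphisms of $\mathcal C$. By Lemma 4.1, they commute with all morphisms of the form $g\otimes1_{\bar\gamma}$, and hence so does $x$.

A morphism $W'\to YW=Y\hat W\bar\gamma$ is a sum of morphisms passing through objects $z\bar\gamma$, where $z$ is a simple summand of both $Y\hat W$ and $W'\gamma$. If $(\hat W,z)\notin\partial_YT_\xi$, then $z\in T_\xi$. In that case $z=\hat W'$, and the morphism has the form $g\otimes1_{\bar\gamma}$. Both assertions follow. ∎

Call $\mathcal H$ *closed* if there is a right $A$-linear map $\varphi$ from $A^+$ to a projective module such that $\mathcal H=\{Y:\varphi(a^+)=0\text{ for all }a\in A_Y\}$.

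**Lemma 6.3.** *Suppose that $\operatorname{cd}(A)\le1$ and that $\mathcal H$ is closed. Then $A_{\mathcal H}^+A$ is a direct summand of $A^+$, with finitely generated projective complement. If $\mathcal C$ is finitely generated over a subcategory $\mathcal H_0\subset\mathcal H$, then so is $\mathcal H$.*

*Proof.* We may assume that $\mathcal H$ is neither trivial nor equal to $\mathcal C$. The module $A^+/A_{\mathcal H}^+A$ is finitely generated, so we may take $\varphi$ with values in $A^n$.

Apply (2.2), Lemma 6.2 and Theorem 5.2 with $\mathcal N=\emptyset$. We obtain a finite nested family of $\mathcal H$-invariant cuts $\Theta$ such that $Y\in\mathcal H$ if and only if all $\partial_Y\Theta$ are empty. Adjoin $\Omega_0=\{1\}^c$ and apply Proposition 3.1.

For a simple $Y\neq1$ in $\mathcal D_{00}$, we have $\sigma Y\in\mathcal P_+$. A decomposition of $\sigma Y$ in $\mathcal P$ is a relation $Y\prec y\bar y'$ with $y\in\Omega_k$ and $y'\notin\Omega_k$. If $\Omega_k$ is $\{1\}$ or its complement, one factor lies in $\mathcal F$. Otherwise neither does, because $\Omega_k$ is invariant under the nontrivial category $\mathcal H$. Hence $\mathcal V_{00}=\mathcal H$.

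By Proposition 3.2, $A^+/AA_{\mathcal H}^+$ embeds in the projective module $P(\mathcal F)$. It is therefore projective, and the antipode gives the first assertion.

The module $A_{\mathcal H}^+A/A_{\mathcal H_0}^+A$ is then a direct summand of a finitely generated module. So $A_{\mathcal H}^+A=A_{\mathcal H_1}^+A$ for some $\mathcal H_1\subset\mathcal H$ finitely generated over $\mathcal H_0$. By (2.1), $\mathcal H=\mathcal H_1$. ∎

**Lemma 6.4.** *Suppose that $A_{\mathcal H}^+A$ is a direct summand of $A^+$. Then the members of any locally finite family for $\mathcal H$ admit extensions forming a locally finite family.*

*Proof.* Let $\rho:A^+\to A_{\mathcal H}^+A$ be an $A$-linear projection. Let $x$ be an almost invariant functional on $A_{\mathcal H}$, extended by zero, and put
$$x'(a)=x(\rho(a^+))+\varepsilon(a)x(1).$$
Then $x'\cdot a=x\cdot\rho(a)$ for $a\in A^+$. So $x'$ is almost invariant, it equals $x$ on $A_{\mathcal H}$, and $x'-x$ is $\mathcal H$-invariant. Moreover, there is $Y_0\in\mathcal H$, depending only on $\rho$, such that $x'$ is $S$-invariant whenever $x$ is $Y_0$-invariant.

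Let $\Omega$ be a cut at base $j$, and let $m\in\mathcal M_j^{\mathcal H}$ be simple. Let $p_Y$ be the projection onto the $\Omega$-part of $Ym$. Apply the construction coefficientwise to the endomorphisms $x_Y=p_Y\otimes1$ of the comodules $Ym\bar m$.

For $y\in\mathcal M_j$, let $\eta_y$ be the compression of $x'_{y\bar m}$ to $y\bar m\subset y\bar mm\bar m$, the inclusion being coevaluation. For simple $y$, let $f(y)$ be the normalized left categorical trace of the linear map $\eta_y$. If $\eta_{Yy}=1\otimes\eta_y$, then closing the strand $Y$ first shows that $f(y')=f(y)$ for all $y'\prec Yy$.

Thus $f=1_\Omega$ on $\mathcal M_j^{\mathcal H}$, and $f$ is constant on every other $\mathcal H$-coset. It changes along only finitely many $S$-edges, and along none if $\partial_{Y_0}\Omega=\emptyset$. The sets $\{f=1\}$ are the required extensions. ∎

### 6.2. Proof of Theorem 6.1

Assume that $\operatorname{cd}(A)\le1$, and that $A\ne\mathbb C$. By Proposition 3.1, it suffices to construct a proper, locally finite, nested family for $\mathcal C$. We then adjoin the singleton $\{1\}$, which makes $\mathcal C$ a corner.

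**A filtration.** The right module $A^+$ is projective, so it has a dual basis:
$$a=\sum_{s\in I}g_s\varphi_s(a),\qquad g_s\in A^+,\quad\varphi_s:A^+\to A.$$
For $I'\subset I$, let $\mathcal H(I')$ consist of the $Y$ such that $\varphi_s(a^+)=0$ for all $a\in A_Y$ and $s\notin I'$. Let $\mathcal L(I')$ be the smallest subcategory whose Hopf algebra contains the $g_s$ for $s\in I'$. By (2.1), $\mathcal H(I')\subset\mathcal L(I')$.

Call $I'$ *saturated* if equality holds. Unions of saturated sets are saturated, and every element of $I$ lies in a countable saturated set. We can therefore well-order $I$ so that each initial segment is the union of a saturated set and a finite set.

Put $\mathcal H_\alpha=\mathcal H([0,\alpha))$. This is a continuous chain from the trivial category to $\mathcal C$. Each $\mathcal H_{\alpha+1}$ lies in a subcategory finitely generated over $\mathcal H_\alpha$. Moreover $\mathcal H_\alpha$ is closed in every subcategory containing it, because $A$ is projective over its Hopf subalgebras.

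Lemma 6.3 now shows that $\mathcal H_{\alpha+1}$ is finitely generated over $\mathcal H_\alpha$. It also shows that the first conclusion of that lemma holds for the pair $\mathcal H_\alpha\subset\mathcal H_{\alpha+1}$.

We construct by induction proper, locally finite, nested families $\mathcal N_\alpha$ for $\mathcal H_\alpha$, starting from $\mathcal N_0=\emptyset$. The family $\mathcal N_{\alpha+1}$ will consist of extensions of the members of $\mathcal N_\alpha$ and of finitely many new $\mathcal H_\alpha$-invariant cuts. Every simple $Y\in\mathcal H_{\alpha+1}\setminus\mathcal H_\alpha$ will have nonempty $\partial_Y$ on some new cut.

**Successor steps.** Write $\mathcal H=\mathcal H_\alpha$ and $B=A_{\mathcal H_{\alpha+1}}$. There are finitely many $b_k\in B^+$ and $B$-linear maps $\psi_k:B^+\to B$, vanishing on $A_{\mathcal H}^+B$, such that
$$a^+-\sum_kb_k\psi_k(a^+)\in A_{\mathcal H}^+B\qquad(a\in B).\tag{6.1}$$
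Let $\mathcal T$ be the set of cuts that (2.2) and Lemma 6.2 attach to the $\psi_k$. Lemma 6.4 and Theorem 5.2 give $\mathcal N_{\alpha+1}$. If $\partial_Y$ is empty on all new cuts, then the $\psi_k$ kill $a^+$ for $a\in A_Y$. Then $Y\in\mathcal H$, by (6.1) and (2.1).

To prove properness, suppose that $\mathcal N_{\alpha+1}$ is $\mathcal Y$-local. Lemma 6.2(2) gives a finite set $D$ such that
$$\psi_k(a^+)\in A_{\bar D}+A_{\bar D}A_Y\qquad(Y\in\mathcal Y,\ a\in A_Y).$$
So there is a finite set $D_1$, independent of $Y$, such that the left side of (6.1) has the form $u-v$, with $u\in A_{D_1}A_Y$, $v\in A_{D_1}$ and $\varepsilon(v)=\varepsilon(a)$.

Choose $a$ with $\varepsilon(a)\neq0$. Then $v\notin A_{\mathcal H}^+B$. Since this right ideal is graded by cosets, some $\mathcal H$-coset meets both $D_1$ and $D_1Y$. Hence
$$\mathcal Y\subset\bar D_1\mathcal Y'D_1,\qquad\text{where }\ \mathcal Y'=D_1\mathcal Y\bar D_1\cap\mathcal H.$$
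The family $\mathcal N_{\alpha+1}$ is $\mathcal Y'$-local, and therefore so is $\mathcal N_\alpha$. Thus $\mathcal Y'$ is finite, and so is $\mathcal Y$.

**Limit steps.** Take the union of the successive extensions of each cut. For $Y\in\mathcal H_\beta$, the sets $\partial_Y$ do not change after stage $\beta$, and they are empty for cuts born later. So we obtain a locally finite family of cuts. It is nested, since a crossing would occur at an earlier stage.

If this family is $\mathcal Y$-local, only finitely many of its members have a nonempty $\partial_Y$ with $Y\in\mathcal Y$. They all appear by some earlier stage $\beta$, and the property of the new cuts gives $\mathcal Y\subset\mathcal H_\beta$. Since $\mathcal N_\beta$ is proper, $\mathcal Y$ is finite. This completes the induction and the proof. ∎

## 7. Consequences and an example

A compact Hopf algebra is *torsion-free* if every irreducible Q-system in $\mathcal C$ has the form $Y\bar Y$ with $Y\in\mathcal C$; see [AD].

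**Corollary 7.1.** *A torsion-free compact Hopf algebra has cohomological dimension at most one if and only if it is the group algebra of a free group.*

*Proof.* Let $\mathcal D$ be the amalgam given by Theorem 6.1. By torsion-freeness every $\mathcal D_{0j}$ contains an invertible object, so every corner of $\mathcal D$ is equivalent to $\mathcal C$.

A finite-dimensional Hopf subalgebra of $A$ is an irreducible Q-system. It is therefore a matrix algebra with a counit, and so it equals $\mathbb C$. Thus the corners of $\mathcal G_0$ and $\mathcal G_1$ are trivial. Their simple objects are then invertible, and hence so are those of $\mathcal D$. So $A=\mathbb C\Gamma$ with $\Gamma$ torsion-free, and $\Gamma$ is free by [Du]. The converse is classical. ∎

Bichon [Bi1] asked whether $\operatorname{cd}$ depends only on the tensor category of comodules. This is true when both dimensions are finite [RZ, Bi2], but Zhu [Zh] found equivalent Hopf algebras of dimensions $1$ and $\infty$. That cannot happen when the first algebra is compact.

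**Corollary 7.2.** *Let $A$ be a compact Hopf algebra with $\operatorname{cd}(A)\le1$, and let $B$ be any Hopf algebra with an equivalent linear tensor category of comodules. Then $\operatorname{cd}(B)=\operatorname{cd}(A)$.*

*Proof.* Theorem 6.1 and Proposition 3.2 give $\operatorname{cd}(B)\le1$. Both dimensions are finite, so they agree by [Bi2]. ∎

**Example 7.3.** The algebra $A=\mathcal O(O(2))$ is the coordinate algebra of a smooth curve, so $\operatorname{cd}(A)=1$. Its finite-dimensional Hopf subalgebras and its group-like elements generate only $\mathbb C[\det]$. Hence it does not come from a graph of finite quantum groups in the sense of [FF].

The amalgam of Theorem 6.1 can be taken to have two objects. Write $D_\infty=\langle s\rangle*\langle t\rangle$. Then $\mathcal D_{11}=\mathrm{Vec}_{D_\infty}$, and $\mathcal D_{00}\simeq\operatorname{Rep}O(2)$ is the category of bimodules over the algebra $\mathbb C\langle s\rangle$ in $\mathcal D_{11}$. The category $\mathcal G_0$ is the Morita context between $\operatorname{Rep}\langle s\rangle$ and $\mathrm{Vec}_{\langle s\rangle}$. The category $\mathcal G_1$ is $\mathrm{Vec}_{\langle t\rangle}$ at the object $1$ and is trivial at the object $0$, and $\mathcal F$ is trivial.
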